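\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Center of mass fluctuations and memory of radial Eden clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large scale fluctuations of radial clusters are studied directly on an isotropic off-lattice Eden model in $d+1$ dimensions, without linearization and without scaling assumptions. We prove that the center of mass of the cluster fluctuates with exponent $\max\{0,\beta-d(1-\beta)/4\}$, where $\beta$ is the growth exponent, defined as an upper limit. This is the Family-Vicsek value whenever that value is nonnegative. In the plane it equals $(5\beta-1)/4$ and is at most $3/8$, so the numerical exponent $2/5$ cannot come from the radial fluctuations of the interface. When the exponent is positive, the interface converges to Gaussian white noise on the sphere. If $\beta>0$, which holds in the plane, the covariance between the interface at time $t$ and the interface at any much larger radius is $t^{2\beta+o(1)}$ in the best direction, however large that radius is. In this sense the model is free of dilution. The lower bounds and the limit theorem hold along the times that realize $\beta$.
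\end{abstract}

\maketitle

\section{Introduction}

The theory of rough interfaces began with a radial problem, Eden's model of a cell colony~\cite{eden}, but it was later developed mostly for flat substrates. Its basis is the Family-Vicsek ansatz~\cite{fv}: the width grows as $t^\beta$ and correlations spread over a length $t^{1/z}$. In a round cluster the perimeter outgrows this length. It is natural to ask what remains of the ansatz at the scale of the whole cluster.

Escudero~\cite{escudero,escuderojs} addressed this question with linear stochastic equations on a $d$-dimensional domain of size $t^\gamma$, with and without a dilution term $-(d\gamma/t)h$. For $\gamma=1$ he reached three conclusions. First, the ansatz predicts center of mass fluctuations $C_m\sim t^\kappa$, with
\begin{equation}
\kappa=\beta+\frac{d}{2z}-\frac d2 .
\label{kappa}
\end{equation}
The equations with dilution obey this law, while those without it saturate when $\kappa<0$. Second, distant points decorrelate, and the large scale statistics become those of radial random deposition. Third, the autocorrelation exponent is $\lambda=\beta+d$ with dilution and $\lambda=\beta$ without it. From the simulations in~\cite{singha} he conjectured that the Eden model is free of dilution. He also suggested that it strongly violates the ansatz in the plane, since the measured exponent $2/5$~\cite{ferreira} is far from the Kardar-Parisi-Zhang (KPZ) value $\kappa=1/6$.

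Persistent correlations of circular interfaces have since been observed in simulations and experiments~\cite{takeuchi,denardis}, and analyzed in exactly solvable planar models~\cite{ferrari,ganguly}. For isotropic first passage percolation, which is not solvable, Basu, Sidoravicius and Sly proved concentration at the scale of the standard deviation and the KPZ relation in the plane~\cite{bss1}, following conditional work of Chatterjee~\cite{chatterjee}. Power improvements of the square root bound on fluctuations are now available for some isotropic models~\cite{bss2,armstrong}. These works concern a single passage time and its geodesic. To our knowledge, neither the exponent of the center of mass nor that of the two-time covariance has been determined for an Eden model.

In this work we determine both in terms of $\beta$, in every dimension, for the model defined in Sec.~\ref{model}. Let $A_t$ be the cluster, $v$ its speed, and $h_t(\theta)$ the occupied length of the ray of direction $\theta$. We set
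\begin{equation}
W(t)^2=\Var h_t(\theta),\qquad
\beta=\limsup_{t\to\infty}\frac{\ln[1+W(t)]}{\ln t},\qquad z=\frac{2}{1+\beta},
\end{equation}
so that $\kappa=\beta-d(1-\beta)/4$. We write $\kappa_+=\max\{\kappa,0\}$. We will see that $z$ is the dynamic exponent, that $\beta\le1/2$, and that $\beta\ge1/5$ for $d=1$. A sequence of times is called \emph{extremal} if the upper limit is attained along it. If $\beta$ exists as a limit, every sequence is extremal.

Let $X_t$ be the center of mass of $A_t$ and $C_m^2=\E|X_t|^2$. Let $\sigma$ be the uniform probability on the sphere, $h[f]=\int fh_t\,d\sigma$, and let $C_0^2=\Var h[1]$ be the variance of the mean radius. Finally, fix a direction $e$, and let $H_R$ be $-v$ times the arrival time of the cluster at $Re$. This is the height fluctuation as recorded at radius $R$, up to a constant. We prove the following.

(I) \emph{For every $d\ge1$ one has $c\le C_m(t)\le t^{\kappa_++o(1)}$ for large $t$, with $c>0$. Along every extremal sequence,}
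\begin{equation}
C_m(t)=t^{\kappa_++o(1)} .
\end{equation}

(II) \emph{If $\kappa>0$, then along every extremal sequence and for every continuous $f$,}
\begin{equation}
\frac{h[f]-\E h[f]}{C_0}\ \Longrightarrow\ \mathcal N\Big(0,\int f^2d\sigma\Big).
\end{equation}
\emph{Moreover $X_t/C_m$ converges to an isotropic Gaussian vector, and $C_m/C_0\to d+1$.}

(III) \emph{If $\beta>0$, then along every extremal sequence and uniformly in $R\ge2vt$,}
\begin{equation}
\sup_\theta\Cov\big(h_t(\theta),H_R\big)=t^{2\beta+o(1)} .
\end{equation}

The paper is organized as follows. In Sec.~\ref{model} we introduce the model and in Sec.~\ref{rough} we describe its roughness. In Sec.~\ref{decor} we bound the angular range over which a new cell acts. Statements (I), (II) and (III) are proved in Secs.~\ref{com}, \ref{rrd} and~\ref{memory} respectively, and in Sec.~\ref{outlook} we discuss their consequences. Two appendices contain preparatory estimates on passage times.

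\section{The off-lattice Eden model}
\label{model}

In this section we define the model and collect its basic properties. A cell is a closed unit ball $B_q$ centered at $q\in\mathbb R^{d+1}$. The cluster starts from $A_0=\{0\}$. At rate $dq$ it is replaced by $A_t\cup B_q$, for every $q$ such that $B_q$ touches $A_t$. Cells may overlap. The set of admissible centers follows Deijfen's growth model~\cite{deijfen}, and the process also arises in population genetics~\cite{louvet}.

The model is a first passage percolation~\cite{gouere}. Take a unit Poisson process of pairs $(q,\tau)\in\mathbb R^{d+1}\times(0,\infty)$, and add $B_q$ a time $\tau$ after the cluster first touches it. A chain from $x$ to $y$ is a sequence of these cells, each touching the next, such that the first contains $x$ and the last contains $y$. Let $T(x,y)$ be the infimum of $\sum\tau$ over chains, with $T(x,x)=0$, and let $T(A,y)=\inf_{x\in A}T(x,y)$. Then $A_t=\{y:T(0,y)\le t\}$. The function $T$ is symmetric and obeys the triangle inequality, and its law is invariant under isometries.

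We denote by $T'$ an independent copy of $T$, and by $\mathcal F_s$ the history of the cluster up to time $s$. Given $\mathcal F_s$, the future of the cluster has the law of the growth from $A_s$ driven by $T'$. The cluster is an increasing function of the Poisson process, so increasing functionals of it are positively correlated by the Harris inequality~\cite{last}.

Choose a chain of cost at most $T(x,y)+1$, and a point in each intersection of consecutive cells. This gives a \emph{route} $x=u_0,\dots,u_k=y$, with steps of length at most $2$, such that
\begin{equation}
T(x,u_i)+T(u_i,u_j)+T(u_j,y)\le T(x,y)+1\qquad(i\le j).
\label{route}
\end{equation}
Let $g(r)=\E T(0,re)$. By subadditivity $g(r)/r$ tends to its infimum $\mu$, which is positive and finite (Appendix~\ref{appA}), and $v=1/\mu$. We write
\[
S(x,y)=T(x,y)-\mu|x-y|,\qquad \hat x=x/|x|,\qquad \BB(r)=\{x:|x|\le r\}.
\]
Curvature enters through the inequality
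\begin{equation}
|x|+|y-x|-|y|\ge\tfrac12|x|\,|\hat x-\hat y|^2\qquad(|x|\le|y|),
\label{excess}
\end{equation}
which follows from $|y-x|^2=(|y|-|x|)^2+|x||y||\hat x-\hat y|^2$ and $|y-x|\le|x|+|y|$.

Fix $y$ and let $G(A)=\E T(A,y)$. Then $\E[T(0,y)|\mathcal F_s]=\min\{s,T(0,y)\}+G(A_s)$. Adding an admissible cell to $A$ lowers this martingale by $\Delta_q=G(A)-G(A\cup B_q)$. The triangle inequality bounds $\Delta_q$ by a constant $c_0$. Conditioning on the first cell added gives, for $y\notin A$,
\begin{equation}
0\le\Delta_q\le c_0,\qquad \int\Delta_q\,dq=1,
\label{sumrule}
\end{equation}
where the integral runs over admissible centers. This mechanism is taken from~\cite{kesten,aldous}. The predictable quadratic variation of the martingale grows at rate $\int\Delta_q^2\,dq$.

\section{Roughness}
\label{rough}

We now describe the cluster at time $t=\mu n$, where the radius $n$ is large. A quantity is \emph{negligible} if it is $O(n^{-k})$ for every $k$. We write $X\prec Y$, or $X=O_\prec(Y)$, if for every $\varepsilon>0$ one has $|X|\le n^\varepsilon Y$ outside an event of negligible probability. All the variables to which this is applied have moments bounded by powers of $n$. Exceptional events therefore contribute negligibly to expectations. The letters $c$ and $C$ denote positive constants that may change from line to line.

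Let $\chi$ be the infimum of the $a\ge0$ such that $\|S(0,re)\|_k\le C_kr^a$ for all $k$ and all $r\ge1$. Let $\alpha=2\chi/(1+\chi)$. In Appendix~\ref{appA} we show that $\chi\le1/2$, so $\alpha\le2/3$, and that
\begin{align}
|S(x,x')|&\prec(1+|x-x'|)^\chi,\label{R1}\\
|S(x,y)-S(x',y)|&\prec(1+|x-x'|)^\alpha,\label{R2}
\end{align}
simultaneously for all $x,x'\in\BB(n^2)$ and all $y\in\mathbb R^{d+1}$. An environment in which these bounds hold, with a sufficiently small $\varepsilon$, is called \emph{regular}.

Fix a small $\varepsilon>0$ and put $\rho_s=n^\varepsilon(1+s)^\chi$. We call a set $A\ni0$ \emph{$s$-round} if
\begin{equation}
\BB(vs-\rho_s)\subset A\subset\BB(vs+\rho_s).
\end{equation}
By Eq.~(\ref{R1}), outside an event of negligible probability, $A_s$ and $A_{s-}$ are $s$-round for all $s\le2t$. Distant points are excluded by applying Eq.~(\ref{route}) to their routes.

Along a ray, Eq.~(\ref{R2}) gives
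\begin{equation}
T(0,r'\theta)-T(0,r\theta)=\mu(r'-r)+O_\prec\big((1+|r'-r|)^\alpha\big).
\label{ray}
\end{equation}
Since $\alpha<1$, at time $s\le2t$ the ray is filled up to $h_s(\theta)-O_\prec(1)$ and empty beyond $h_s(\theta)+O_\prec(1)$. Hence $T(0,h_s(\theta)\theta)=s+O_\prec(1)$. Inserting this in Eqs.~(\ref{R2}) and (\ref{ray}) we find, simultaneously in all the arguments,
\begin{align}
|h_s(\theta)-h_{s'}(\theta)|&\prec1+|s-s'|,\label{H1}\\
h_t(\theta)&=n-vS(0,n\theta)+O_\prec(n^{\alpha\chi}),\label{H2}\\
|h_t(\theta)-h_t(\theta')|&\prec(1+n|\theta-\theta'|)^\alpha.\label{H3}
\end{align}
For the last bound one first obtains $|h-h'|\prec(1+n|\theta-\theta'|+|h-h'|)^\alpha$ and then uses $\alpha<1$.

In Appendix~\ref{appB} we show that $\chi$ is also the upper growth exponent of the standard deviation of $T(0,re)$. For $\chi>0$ the error in Eq.~(\ref{H2}) is of lower order, and for $\chi=0$ we have $W\le n^{o(1)}$. In both cases
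\begin{equation}
\beta=\chi,\qquad\alpha=\beta z,
\end{equation}
and we write $\beta$ from now on.

\section{Decorrelation}
\label{decor}

In this section we bound how strongly, and over which angles, the cluster at time $s\le t$ affects its own future. Consider the martingales
\[
M_s^\theta=\E[h_t(\theta)|\mathcal F_s].
\]
They are purely discontinuous and jump only when a cell is added. By monotonicity the jumps $\Delta M^\theta$ are nonnegative. We denote by $[M]_s$ the sum of the squared jumps up to time $s$.

Let $A$ be $s$-round and $T'$ regular. Then, for all $y$,
\begin{equation}
T'(0,y)-s-u\le T'(A,y)\le\max\{T'(0,y)-s+u,\,0\},\qquad u=Cn^\varepsilon\rho_s .
\label{sandwich}
\end{equation}
The first inequality holds because $T'(0,x)\le s+u$ on $A$. For the second, put $r=vs-\rho_s$. The claim is trivial if $|y|\le r$, and also if $r<2$, since then $s\le u$. Otherwise the route from $0$ to $y$ has a point $x\in A$ with $r-2\le|x|\le r$, and Eqs.~(\ref{route}) and (\ref{R1}) give the bound.

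So the cluster grown from $A$ for a time $t-s$ lies between the clusters grown from the origin for the times $t-u$ and $t+u$. Since $\varepsilon$ is arbitrary, Eq.~(\ref{H1}) and the Burkholder-Davis-Gundy inequality~\cite{llp} yield
\begin{equation}
M_s^\theta-M_0^\theta\prec(1+s)^\beta,\qquad [M^\theta]_s\prec(1+s)^{2\beta}.
\label{early}
\end{equation}

Next we define the angle
\begin{equation}
\varphi_s=n^{2\varepsilon}(1+s)^{1/z-1}.
\end{equation}
For regular $T'$ and $r=vs-\rho_s$, we claim that
\begin{equation}
|y|\ge r,\quad\big||x|-vs\big|\le2\rho_s,\quad|\hat x-\hat y|\ge\tfrac12\varphi_s
\quad\Longrightarrow\quad T'(x,y)>T'(r\hat y,y).
\label{local}
\end{equation}
The hypothesis forces $\varphi_s\le4$, and hence $\rho_s\ll s$. Write $|\hat x-\hat y|=\Lambda(1+s)^{1/z-1}$, with $\Lambda\ge n^{2\varepsilon}/2$. Equation~(\ref{excess}), applied to $r\hat x$ and $y$, gives
\[
|x-y|-|r\hat y-y|\ge(c\Lambda^2-3n^\varepsilon)(1+s)^\beta .
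\]
On the other hand $|x-r\hat y|\le C\Lambda(1+s)^{1/z}$, so the error in Eq.~(\ref{R2}) is at most $Cn^\varepsilon\Lambda(1+s)^\beta$. The term $c\Lambda^2$ dominates, and the claim follows.

Suppose now that $B_q$ touches an $s$-round set $A$, and that $|\hat q-\hat y|\ge\varphi_s$. If $|y|\le r$, then $y\in A$. If not, Eq.~(\ref{local}) applies to every $x\in B_q\setminus A$. Either way $T'(A\cup B_q,y)=T'(A,y)$. Averaging over $T'$ we conclude that, outside an event of negligible probability,
\begin{equation}
\text{a cell $B_q$ added at time $s$ gives a negligible $\Delta M^\theta$ unless $|\theta-\hat q|<\varphi_s$.}
\label{cone}
\end{equation}

The covariance of two heights is $\E\sum\Delta M^\theta\Delta M^{\theta'}$. By Eq.~(\ref{cone}), only times with $2\varphi_s\ge|\theta-\theta'|$ contribute to it. Equation~(\ref{early}) then gives
\begin{equation}
0\le\Cov\big(h_t(\theta),h_t(\theta')\big)\le t^{o(1)}\min\big\{t,|\theta-\theta'|^{-z/(z-1)}\big\}^{2\beta}.
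\label{twopoint}
\end{equation}
Let $\beta>0$ and $\delta>0$. Along an extremal sequence, the correlation coefficient of two heights tends to $0$ at arc distances above $t^{1/z+\delta}$. By Eq.~(\ref{H3}) it tends to $1$ at arc distances below $t^{1/z-\delta}$. This identifies $z$ as the dynamic exponent.

The same argument gives a lower bound of the type found in~\cite{wehr,piza}. Take $y=ne$ and $t/4\le s\le t/2$ in Eq.~(\ref{sumrule}). For $\Delta_q$ not to be negligible, we need $|\hat q-e|<\varphi_s$, and $B_q$ must meet both $A_s$ and its complement. The latter implies $|q|=h_s(\hat q)+O_\prec(1)$. Such centers fill a volume at most $n^{d/z+C\varepsilon}$, so the Cauchy-Schwarz inequality gives $\int\Delta_q^2dq\ge n^{-d/z-C\varepsilon}$. Integrating over $s$ we get $2\beta\ge1-d/z$. For $d=1$ this says that $\beta\ge1/5$, or equivalently that $\kappa\ge0$.

\section{Center of mass fluctuations}
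\label{com}

We now prove (I). We first estimate the angular modes of the height, and then identify the center of mass with the first harmonic.

For $|f|\le1$ let $M^f=\int fM^\theta d\sigma$. By Eq.~(\ref{cone}) and the Cauchy-Schwarz inequality, a jump at time $s$ obeys
\[
(\Delta M^f)^2\le C\varphi_s^d\int f^2(\Delta M^\theta)^2d\sigma
\]
up to a negligible error. We sum over the dyadic intervals $2^j\le1+s<2^{j+1}$, and use Eq.~(\ref{early}) together with Minkowski's inequality. Each interval contributes a factor $2^{jd(1/z-1)}2^{2j\beta}=2^{2j\kappa}$. Therefore, for each $k\ge2$ and up to a negligible error,
\begin{equation}
\|M_s^f-M_0^f\|_k^2\le n^{o(1)}(1+s)^{2\kappa_+}\int f^2d\sigma .
\label{modes}
\end{equation}
In particular every bounded mode has standard deviation at most $n^{\kappa_++o(1)}$.

Assume now that $\kappa>0$, and follow an extremal sequence. All the height covariances are nonnegative. By Eq.~(\ref{H3}) they exceed $W^2/2$ when $|\theta-\theta'|\le n^{1/z-1-\delta}$. Integrating over these pairs gives $C_0^2\ge cW^2n^{d(1/z-1-\delta)}$ for every $\delta>0$. Together with Eq.~(\ref{modes}) this shows that
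\begin{equation}
C_0=n^{\kappa+o(1)} .
\label{C0}
\end{equation}

All continuous modes have this same size. To see it, take $\varepsilon=1/100$ and split the jumps at $s_0=\sqrt n$. By Eqs.~(\ref{modes}) and (\ref{C0}), the earlier jumps contribute at most $n^{\kappa+o(1)}=o(C_0^2)$ to $\Var h[f]$. For the later ones $\varphi_s\le n^{-1/10}$. Positivity of the jumps and Eq.~(\ref{cone}) then give
\[
\Delta M^f=[f(\hat q)+o(1)]\,\Delta M^1
\]
up to a negligible error. By isotropy, the measure $\E\sum_{s>s_0}(\Delta M^1)^2\delta_{\hat q}$ is a multiple of $\sigma$, and its mass is $[1+o(1)]C_0^2$. Hence
\begin{equation}
\Var h[f]=\Big[\int f^2d\sigma+o(1)\Big]C_0^2 .
\label{white}
\end{equation}

We turn to the center of mass, with no assumption on $\kappa$. Each ray is filled up to its height, with error $O_\prec(1)$. Since $(h_t-n)^2\prec n^{2\beta}\le n$,
\[
\int_{r\theta\in A_t}r^{d+1}dr=\frac{n^{d+2}}{d+2}+n^{d+1}\big[h_t(\theta)-n+O_\prec(1)\big].
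\]
Also $|A_t|=|\BB(n)|\,[1+O_\prec(n^{\beta-1})]$. We multiply the displayed identity by $\theta$, integrate over the sphere and divide by $|A_t|$. The result is
\begin{equation}
X_t=(d+1)\int\theta\,h_t(\theta)\,d\sigma+O_\prec(1).
\label{harmonic}
\end{equation}
The integral has mean zero, so Eq.~(\ref{modes}) gives $C_m\le n^{\kappa_++o(1)}$. If $\kappa>0$, Eq.~(\ref{white}) applied to the components of $\theta$ gives, along extremal sequences,
\begin{equation}
C_m=[d+1+o(1)]\,C_0=n^{\kappa+o(1)} .
\end{equation}

It remains to bound $C_m$ below by a constant. The first cell has a center $q_1$ that is uniform in the unit ball, and it arrives at an independent time $\tau_1$. Given both, the cluster grows isotropically around $q_1$, so the conditional mean of $X_t$ is $q_1$ for $t\ge\tau_1$. Thus $C_m^2\ge\E|q_1|^2\,\PP(\tau_1\le1)$ for $t\ge1$. This completes the proof of (I).

\section{Radial random deposition limit}
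\label{rrd}

Equation~(\ref{white}) says that the interface is asymptotically white. In this section we show that it is also Gaussian, which proves (II). We assume $\kappa>0$ and follow an extremal sequence.

Cut the sphere into blocks with a cubic grid of side $n^{-1/20}$. By averaging over translations of the grid, we may choose it so that the directions within $n^{-1/10}$ of a face have measure $o(1)$. Let $Y_j$ be the integral of $h_t-\E h_t$ over block $j$, and let $\sigma_j\le Cn^{-d/20}$ be the measure of that block.

By Eq.~(\ref{cone}), a cell added after $s_0$ affects two different blocks only if its direction is within $n^{-1/10}$ of a face. The earlier jumps contribute $o(C_0^2)$. Using isotropy as before, and then Eq.~(\ref{modes}) with $k=4$, we obtain
\begin{equation}
\sum_{i\ne j}\Cov(Y_i,Y_j)=o(C_0^2),\qquad
\sum_j\E Y_j^4\le n^{4\kappa+o(1)}\sum_j\sigma_j^2=o(C_0^4).
\label{blocks}
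\end{equation}

The $Y_j$ are increasing functionals of the Poisson process, so they are associated. For associated variables and real $a_j$, Newman's inequality~\cite{newman80} states that
\begin{equation}
\Big|\E e^{\mathrm i\sum_ja_jY_j}-\prod_j\E e^{\mathrm ia_jY_j}\Big|\le\sum_{i\ne j}|a_ia_j|\Cov(Y_i,Y_j).
\end{equation}
Replace $f$ by a function $\tilde f$ that is constant on each block and uniformly close to $f$. Since the height covariances are nonnegative, $\Var h[f-\tilde f]\le\|f-\tilde f\|_\infty^2C_0^2=o(C_0^2)$.

By the first estimate in Eq.~(\ref{blocks}), we may now replace the $Y_j$ by independent copies. This changes neither the limiting characteristic function nor the limiting variance of $(h[\tilde f]-\E h[\tilde f])/C_0$. The second estimate is Lyapunov's condition. The limit is therefore Gaussian, with the variance given by Eq.~(\ref{white}). The statement about $X_t$ follows from Eq.~(\ref{harmonic}).

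\section{Memory effects}
\label{memory}

In this section we prove (III). Let $y=Re$, with $R\ge2n$. All the estimates below are uniform in $R$.

Equation~(\ref{sandwich}) with $s=t$ gives $\E[H_R|\mathcal F_t]-\E H_R\prec n^\beta$. On the exceptional events we use $|T'(A,y)-T'(0,y)|\le\sup_{x\in A}T'(0,x)$, which does not depend on $y$. The Cauchy-Schwarz inequality then gives the upper bound.

For the lower bound, note that $y\in A_t$ has negligible probability. Up to a negligible error,
\begin{equation}
\Cov\big(h_t(\theta),H_R\big)=v\,\E\Cov\big(h_t(\theta),-T'(A_t,y)\,\big|\,T'\big),
\label{condcov}
\end{equation}
and the conditional covariance is always nonnegative. The difficulty is that $T'(A_t,y)$ is a minimum over many points of the interface, and such a minimum might be insensitive to each of them. We first show that $T'$ singles out one point with a probability that is not too small. We then show that the height at this point matters.

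For a small $\delta>0$ we introduce the scales
\begin{gather}
w=n^{1/z+\delta},\qquad r_1=n^{1/z-\delta},\qquad r_2=n^{1/z-4\delta/\alpha},\nonumber\\
N=(w/r_2)^d,\qquad\Gamma=r_1^2/n=n^{\beta-2\delta},\qquad\eta=n^{\beta-3\delta}.
\end{gather}
Since $\beta>0$ and $\alpha\le2/3$, we may take $\delta$ so small that $w^2/n\ll r_2$, and that $r_2^\alpha$, $wr_2/n$, $(w^2/n)^\alpha$ and $w^4/n^3$ are all at most $n^{\beta-4\delta}$. We take $\varepsilon\le\delta/4$.

Let $\mathcal S$ be the sphere of radius $R-n$ around $y$, and let $\pi$ be the radial projection onto it. For $p'\in\mathcal S$ we define
\begin{equation}
F_p(p')=T'(p',y)+b|p'-p|^2,\qquad b=\frac{\mu R}{2n(R-n)}\in\Big[\frac{\mu}{2n},\frac\mu n\Big].
\end{equation}
Consider points $u$ with $\big||u|-n\big|\le w^2/n$ and $|\hat u-e|\le6w/n$. The law of cosines in the triangle $0,y,u$ reads
\[
|u|^2=(R-|u-y|)^2+\frac{R\,|u-y|}{(R-n)^2}\,|\pi(u)-ne|^2 .
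\]
It gives $|u-y|-(R-n)=n-|u|+vb|\pi(u)-ne|^2+O(w^4/n^3)$, and hence $|\pi(u)-n\hat u|=O(w^2/n)$. For regular $T'$, Eq.~(\ref{R2}) then yields
\begin{equation}
T'(u,y)=F_{ne}(\pi(u))-\mu(|u|-n)+O(\eta).
\label{expand}
\end{equation}

For $p\in\mathcal S$, let $\mathcal G(p)$ be the event that some $p_*\in\mathcal S$ with $|p_*-p|\le5w$ satisfies
\begin{equation}
F_p(p')\ge F_p(p_*)+\tfrac b2|p'-p_*|^2-\eta\qquad\text{for all }p'\in\mathcal S\text{ with }|p'-p|\le3w .
\label{gap}
\end{equation}
We claim that $\PP(\mathcal G(ne))\ge c/N$. Let $p_*$ minimize $T'(p',y)+\frac b2|p'-ne|^2$, within an error $1$, over the cap $|p'-ne|\le8w$ of $\mathcal S$. For the midpoint $\bar p=(p_*+ne)/2$ we have
\[
|p'-\bar p|^2=\tfrac12|p'-ne|^2+\tfrac12|p'-p_*|^2-\tfrac14|p_*-ne|^2 .
\]
So $F_{\bar p}(p')\ge F_{\bar p}(p_*)+\frac b2|p'-p_*|^2-1$ on that cap. Fix an $r_2$-net of the cap of radius $5w$, with at most $CN$ points. One of them, say $p$, lies within $2r_2$ of $\bar p$, and $F_p-F_{\bar p}=O(wr_2/n)$ on the larger cap. Thus $\mathcal G(p)$ always holds for some point of the net. These events have equal probabilities, by invariance under rotations about $y$. This proves the claim.

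We now fix a regular $T'$ in $\mathcal G(ne)$, so that the remaining probabilities refer to $A_t$ alone. Put
\[
\theta_*=\hat p_*,\qquad Y(\theta)=\mu\,[h_t(\theta)-n],\qquad\Psi=F_{ne}(p_*)-T'(A_t,y).
\]
Outside an event of negligible probability,
\begin{align}
\Psi&\ge Y(\theta)-C\eta\qquad\text{whenever }|\theta-\theta_*|\le r_2/n,\label{psilow}\\
\Psi&\le\sup_{|\theta-e|\le w/n}\Big\{Y(\theta)-\tfrac b2\big(n|\theta-\theta_*|-r_2\big)_+^2\Big\}+C\eta .\label{psiup}
\end{align}
For the first bound, insert in Eq.~(\ref{expand}) a point of $A_t$ in the direction $\theta$, at radius $h_t(\theta)-O_\prec(1)$. Its projection lies within $Cr_2$ of $p_*$, so Eq.~(\ref{R2}) applies. For the second, Eq.~(\ref{route}) restricts the infimum over $u\in A_t$ to $|u|\ge n-2\rho_t$, at a cost of at most $1$. Equation~(\ref{local}) further restricts it to $|\hat u-e|\le w/n$. We then use Eqs.~(\ref{expand}) and (\ref{gap}), together with $|u|\le h_t(\hat u)+O_\prec(1)$.

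The law of $Y=Y(\theta)$ does not depend on $\theta$. We have $Y\prec n^\beta$, and along an extremal sequence $\Var Y=n^{2\beta-o(1)}$. It follows that $\E|Y-\E Y|\ge n^{\beta-o(1)}$. Hence each of the events
\[
Y\ge\E Y,\qquad Y\le\E Y-n^{\beta-o(1)}
\]
has probability at least $n^{-o(1)}$. Let $P_0=n^{-\delta}/N$, and choose $L$ with $\PP(Y\ge L)\ge P_0\ge\PP(Y>L)$. Then $L\ge\E Y$.

Take an $(r_2/n)$-net of the cap $|\theta-e|\le w/n$, with at most $CN$ points. With probability at least $n^{-o(1)}-CNP_0=n^{-o(1)}$, we have both $Y(\theta_*)\le L-n^{\beta-o(1)}$ and $Y\le L$ on the whole net. On this event we use Eq.~(\ref{H3}) twice. For $|\theta-\theta_*|\le r_1/n$ it gives $Y(\theta)\le L-\Gamma$. On the rest of the cap it gives $Y(\theta)\le L+\eta$, and there the quadratic term in Eq.~(\ref{psiup}) is at least $\mu\Gamma/16$. Since $\eta\ll\Gamma$, there is a constant $c_1>0$ such that
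\begin{equation}
\PP(\Psi\le L-3c_1\Gamma)\ge n^{-o(1)} .
\label{psismall}
\end{equation}

Finally we use Hoeffding's formula
\begin{equation}
\Cov(Y(\theta),\Psi)=\iint\big[\PP(Y(\theta)>a,\Psi>a')-\PP(Y(\theta)>a)\PP(\Psi>a')\big]\,da\,da' .
\end{equation}
The integrand is nonnegative by the Harris inequality. Let $|\theta-\theta_*|\le r_2/n$, and take
\[
L-c_1\Gamma<a<L,\qquad L-3c_1\Gamma<a'<L-2c_1\Gamma .
\]
By Eq.~(\ref{psilow}), $Y(\theta)>a$ implies $\Psi>a'$, up to an event of negligible probability. The integrand is thus $\PP(Y>a)\PP(\Psi\le a')$ up to a negligible error, and this is at least $P_0n^{-o(1)}$ by Eq.~(\ref{psismall}). So the covariance is at least $P_0\Gamma^2n^{-o(1)}$.

These directions $\theta$ form a fraction at least $c/N$ of the cap $|\theta-e|\le6w/n$, and the environments considered have probability at least $c/N$. By Eq.~(\ref{condcov}), the average of $\Cov(h_t(\theta),H_R)$ over that cap is at least
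\begin{equation}
N^{-3}n^{2\beta-5\delta-o(1)} .
\end{equation}
Since $N=n^{d(1+4/\alpha)\delta}$ and $\delta$ is arbitrarily small, this proves (III).

\section{Conclusions and outlook}
\label{outlook}

We have tested the conjectures of Ref.~\cite{escudero} on a fully nonlinear Eden model. The one on memory is confirmed. By (III), the covariance does not decay with the later radius, whereas dilution would multiply it by $(vt/R)^d$. When both times are extremal, the normalized autocorrelation in the best direction is $(vt/R)^\beta$ up to subpolynomial factors, that is, $\lambda=\beta$. Statement (II) shows that for $\kappa>0$ the cluster has the white Gaussian statistics of radial random deposition.

The suggested violation of the Family-Vicsek ansatz does not occur for the center of mass of planar clusters. There $\kappa\ge0$, and the exponent is exactly
\[
\kappa=\frac{5\beta-1}{4}\le\frac38<\frac25 .
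\]
The KPZ value $\beta=1/3$ would give $1/6$. The exponent $2/5$ of Ref.~\cite{ferreira} refers to the mean position of the border cells. That observable weights each direction by its number of border cells, and we make no claim about it. Our result shows that in the present model no bounded mode of the height can produce such an exponent.

In higher dimensions the ansatz fails when $\kappa<0$, just as it does for the linear equations without dilution. One has $C_m=t^{o(1)}$ whenever $\beta\le d/(d+4)$. This holds unconditionally in five or more spatial dimensions, and it holds in three if $\beta\le1/3$.

Several questions remain open here. We have not determined $\beta$, nor shown that it is a true limit, which is why the lower bounds are stated along extremal sequences. The hypothesis $\beta>0$ of (III) has been verified only in the plane. The hypothesis of (II) amounts there to excluding the endpoint $\beta=1/5$, which we have not done. Lattice models and models with nonoverlapping cells are not covered, since we have used both isotropy and monotonicity.

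\appendix

\section{Passage time estimates}
\label{appA}

In this appendix we adapt arguments of Kesten~\cite{kesten}, Newman~\cite{newman95}, and Howard and Newman~\cite{howard} to the present model.

Let $\omega(x)$ be the supremum of $T(p,p')$ over $p,p'$ within distance $3$ of $x$. Cover this region by finitely many balls of radius $1/4$, and in each pick the center with the least delay. The corresponding cells connect all such pairs. So $\omega(x)$ is bounded by a finite sum of exponential variables, and it has all its moments. In particular $\mu<\infty$, and we may take $c_0=\E\omega(0)$. The expected number of chains of $k$ cells that start at the origin and cost at most $s$ is at most $(Cs)^k/k!$. Hence $\PP(A_s\not\subset\BB(2k))\le(Cs)^k/k!$. This gives $\mu>0$, and polynomial moment bounds for the radius and for the number of cells.

Let $Q$ be the predictable quadratic variation of $\E[T(0,y)|\mathcal F_s]$, and put
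\[
V_s=\E[Q_\infty-Q_s|\mathcal F_s]=\Var(T(0,y)|\mathcal F_s).
\]
The identity $Q_\infty^m=m\int(Q_\infty-Q_s)\,d(Q_s^{m-1})$ and H\"older's inequality give Garsia's bound $\|Q_\infty\|_m\le m\|\sup_sV_s\|_m$. The jumps are bounded, so the Burkholder-Rosenthal inequality~\cite{llp} yields
\begin{equation}
\|T(0,y)-g(|y|)\|_{2m}\le C_m'\Big(1+\big\|\sup_sV_s\big\|_m^{1/2}\Big).
\label{garsia}
\end{equation}
By Eq.~(\ref{sumrule}), $V_s\le c_0G(A_s)\le c_0g(|y|)$. So the left side is $O(|y|^{1/2})$.

Next we show that, for $0\le a<1$,
\begin{equation}
\|T(0,re)-g(r)\|_k\le C_kr^a\ \text{ for all $k$ and $r\ge1$}\quad\Longrightarrow\quad\chi\le a .
\label{doubling}
\end{equation}
Let $a<a'<1$. Using $Cr^d$ points, the local bound $\omega$ and a large $k$, we see that the supremum of $|T(0,u)-g(r)|$ over $r-2\le|u|\le r$ has mean $O(r^{a'})$. A route from $0$ to $2re$ visits this shell, and later visits the corresponding shell around $2re$. By Eq.~(\ref{route}), $g(2r)\ge2g(r)-Cr^{a'}$. Dividing by $2r$ and iterating gives $0\le g(r)-\mu r\le Cr^{a'}$. This proves Eq.~(\ref{doubling}), and in particular $\chi\le1/2$.

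For $\chi<a<1$ we define
\[
K_x=1+\sup_{p,p'}\frac{|S(p,p')|}{(1+|p-x|+|p'-x|)^a}.
\]
Let $\chi<a'<a$. Approximating $p$ and $p'$ by lattice points, the supremum of $|S|$ over pairs within distance $2^j$ of $x$ has $L^k$ norm at most $C_k2^{j[a'+2(d+1)/k]}$. Summing over $j$ with $k$ large shows that $K_x$ has all its moments. Also $K_x\le3K_{x'}$ when $|x-x'|\le1$. Hence the supremum of $K_x$ over $\BB(n^2)$ is $O_\prec(1)$. Letting $a$ approach $\chi$ gives Eq.~(\ref{R1}).

Equation~(\ref{R2}) follows in the same way, after exchanging $x$ and $x'$, from the bound
\begin{equation}
S(x',y)-S(x,y)\le CK_x(1+|x-x'|)^{2a/(1+a)} .
\label{holder}
\end{equation}
To prove it, take $x=0$, $K=K_0$ and $\ell=8(1+|x'|)^{2/(1+a)}$. If $|y|\le4\ell$, both terms are $O(K\ell^a)$, which is the required order.

Otherwise let $J$ be the largest integer with $2^{J+1}\ell\le|y|$. For $0\le j\le J$, let $p_j$ be the first point of the route from $0$ to $y$ with $|p_j|\ge2^j\ell$, and put $p_{J+1}=y$. Equation~(\ref{route}) and the triangle inequality give $T(0,p_j)+T(p_j,p_{j+1})\le T(0,p_{j+1})+1$. Therefore
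\[
|p_j|+|p_{j+1}-p_j|-|p_{j+1}|\le CK(2^j\ell)^a .
\]
By Eq.~(\ref{excess}), $|\hat p_j-\hat p_{j+1}|\le CK^{1/2}(2^j\ell)^{(a-1)/2}$. Summing over $j$ gives $|\hat p_0-\hat y|\le CK^{1/2}\ell^{(a-1)/2}$. Joining $x'$ to the route at $p_0$, we find
\[
T(x',y)-T(0,y)\le T(x',p_0)-T(0,p_0)+1\le\mu(|p_0-x'|-|p_0|)+CK\ell^a .
\]
For $|p|\ge\ell$ we have $|p-x'|-|p|=-x'\cdot\hat p+O(|x'|^2/\ell)$. Applying this to $p_0$ and to $y$,
\[
S(x',y)-S(0,y)\le CK\big(\ell^a+|x'|\ell^{(a-1)/2}+|x'|^2/\ell\big).
\]
By the choice of $\ell$, each term has the order stated in Eq.~(\ref{holder}).

\section{The variance exponent}
\label{appB}

Here we show that the standard deviation of $T(0,re)$ has upper growth exponent $\chi$. A sharper statement was proved for a class of planar models in~\cite{bss1}. We only need the exponent, but in every dimension. The upper bound is the definition of $\chi$. Suppose, for a contradiction, that $\Var T(0,re)\le C(1+r)^{2\chi'}$ for some $0\le\chi'<\chi$.

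Let $y=ne$. Let $A$ be $s$-round, with $s\le2t$ and $y\notin A$, and put $\rho=n^{\chi+\varepsilon}$. For regular $T'$, the infimum in $T'(A,y)$ can be restricted to the set
\[
A'=\{x\in A:|x-y|\le\operatorname{dist}(A,y)+C\rho\}.
\]
On $A'$ we have $|x|\le vs+C\rho$ and $|x-y|\le n-vs+C\rho$. So $A'$ lies in a lens of thickness $O(\rho)$ and width $O(\sqrt{n\rho})$.

For $0<\delta<1/8$ and small $\varepsilon$, cover this lens by at most $Cn^{d(\delta+\varepsilon)}$ balls of radius $n^{(1+\chi)/2-\delta}$, with deterministic centers $x_i$. Let $S'$ be the centered passage time of $T'$. By Eq.~(\ref{R2}), $S'(\cdot,y)$ oscillates by at most $Cn^{\chi-\alpha\delta+\varepsilon}$ on each ball. Thus $T'(A,y)$ differs from a deterministic number by at most
\[
Cn^{\chi-\alpha\delta+\varepsilon}+\max_i|S'(x_i,y)-\E S'(x_i,y)| .
\]
Bounding the square of the maximum by the sum of the squares, we obtain
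\begin{equation}
\Var T'(A,y)\le Cn^{2\chi-2\alpha\delta+2\varepsilon}+Cn^{2\chi'+d(\delta+\varepsilon)} .
\end{equation}
Choose first $\delta$ and then $\varepsilon$ so small that the right side is at most $Cn^{2a}$, with $0\le a<\chi$.

Outside an event of negligible probability, $A_s$ is $s$-round for all $s\le2t$ and $y\in A_{2t}$. On this event $\sup_sV_s\le Cn^{2a}$, and in any case $\sup_sV_s\le Cn$. Equations~(\ref{garsia}) and (\ref{doubling}) then give $\chi\le a$, which is a contradiction.

\end{document}
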